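\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}

\title{Typical Double Cosets Are Nearly the Largest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two subgroups $H$ and $K$ cut a finite group $G$ into double cosets. We compare the double coset of a random element with the largest one. 1) If $G$ is $GL_r(\F_q)$ or a finite simple group of Lie type of rank $r$, their sizes differ by a factor $e^{O(r)}$, uniformly in the field and in $H$ and $K$. This order is best possible, and the bound holds even when $H$ and $K$ are arbitrary subsets. 2) In bounded rank it follows that, in every transitive action of a simple group of Lie type, a random base needs at most one more point than a smallest base. 3) For transitive subgroups of $S_n$, the number of double cosets and their typical size are determined, up to a factor $e^{O(n)}$, by $|H|$ and $|K|$ alone.
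\end{abstract}

\section{Introduction}

Fix subgroups $H$ and $K$ of a finite group $G$, and let $g$ be a uniform element of $G$. Which double coset does $g$ fall in? Diaconis and Simper \cite{DS} posed this question and worked out three examples, which lead to the Mallows, Ewens and Fisher--Yates distributions. In each they compare the typical double coset with the largest. Their first example shows that the two can differ. For the Borel subgroup of $GL_n(\F_q)$ with $q$ fixed, the big Bruhat cell has exponentially small probability, and a typical cell is smaller by a factor of about $q^{n/(q-1)}$.

This paper makes the comparison for general $H$ and $K$. Define the \emph{loss}
\begin{equation}\label{eq:loss}
L(g)=\log\frac{\max_{x\in G}|HxK|}{|HgK|}.
\end{equation}
In a connected algebraic group, a generic double coset has the largest dimension. For finite groups this principle gives information when $H$ and $K$ come from algebraic subgroups of bounded complexity and the field is large. It gives none when the field is fixed and the rank grows, or when $H$ is, say, an arbitrary group of unitriangular matrices. We show that the principle holds in these cases as well. There are three main results.

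\begin{itemize}
\item There is an absolute constant $C$ such that, if $G$ is a finite simple group of Lie type of rank $r$ and $H,K$ are \emph{any} subgroups, then
\begin{equation}\label{eq:main}
\P\Big\{|HgK|<e^{-Crt}\max_{x\in G}|HxK|\Big\}\le e^{-t}\qquad\text{for all } t\ge1 .
\end{equation}
The same is true for arbitrary nonempty subsets $H,K$. See Theorem \ref{thm:lie}. Since $\log|G|$ has order $r^2\log q$, the typical and the largest double coset agree up to a factor $|G|^{o(1)}$, however $|G|$ tends to infinity. In bounded rank the factor is bounded in probability. Up to the value of $C$, no pair of subgroups loses more than the Borel subgroup over $\F_2$.

\item Suppose such a $G$ acts transitively, and some $b$ points have trivial pointwise stabilizer. For bounded rank and large $q$, almost every choice of $b+1$ points has trivial pointwise stabilizer. Nothing is assumed about the point stabilizer, and the extra point can be needed. See Corollary \ref{cor:base}.

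\item In $S_n$ the loss can have order $\log n!$. But if $H$ and $K$ are transitive, then
\begin{equation}\label{eq:sn}
\max\Big(1,\frac{n!}{|H||K|}\Big)\le|H\backslash S_n/K|\le 2^{11n}\max\Big(1,\frac{n!}{|H||K|}\Big).
\end{equation}
So a typical double coset has size $\min(n!,|H||K|)e^{-O(n)}$, and the loss is again at most linear in the rank. See Theorem \ref{thm:sn}.
\end{itemize}

Earlier results on typical double cosets concern particular subgroups, and are more precise for those subgroups. Besides \cite{DS}, see \cite{Sylow} and \cite{Eberhard} for Sylow subgroups of $S_n$. Two parts of Jan Saxl's work are close to ours. Burness, Guralnick and Saxl \cite{BGS} compare smallest and generic bases for simple algebraic groups, and pass to large finite fields by the Lang--Weil estimates. The Praeger--Saxl bound for primitive groups \cite{PS} is the main input to \eqref{eq:sn}.

The proof of \eqref{eq:main} uses no subgroup structure. It rests on the polynomial method that Dvir \cite{Dvir} introduced for the Kakeya problem, with multiplicities as in \cite{SS}, \cite{DKSS} and curves in place of lines as in \cite{DW}, \cite{EOT}. The maximal inequality of Ellenberg, Oberlin and Tao \cite{EOT} is the closest earlier statement. Multiplicities are also used to compare average and maximal ranks of matrices in \cite{MZ}. Kakeya bounds lose a factor at least exponential in the \emph{dimension}. Here the dimension has order $r^2$, so for fixed $q$ that factor is a power of $|G|$. The new step is to use curves made from the Frobenius conjugates of one coroot. Along these curves, all the derivatives we need span a space whose dimension is exponential only in the \emph{rank}.

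Section 2 collects background and proves the interpolation lemma used later. Section 3 gives an elementary proof for $GL_n(\F_q)$, with examples showing that the order of the loss is right. Section 4 covers all groups of Lie type, and random bases. Section 5 covers $S_n$ and ends with open problems.

\section{Background}

Logarithms are natural. The letters $c,C,C_1$ and all implied constants are absolute unless stated otherwise.

\subsection{Double cosets and product sets}

We use two standard formulas:
\begin{equation}\label{eq:formulas}
|HgK|=\frac{|H||K|}{|H\cap gKg^{-1}|},\qquad
|H\backslash G/K|=\frac1{|H||K|}\sum_{h\in H,\,k\in K}|\{g: h=gkg^{-1}\}| .
\end{equation}
By the first, \eqref{eq:main} says that a random conjugate of $K$ meets $H$ nearly as little as any conjugate does.

A more general setting costs nothing. A \emph{system} in $G$ is a finite nonempty set $S$ of triples $(y,a,b)$, where $a,b\in G$ and $y$ is a label from an arbitrary set. Put
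\[
S(g)=\{(y,agb):(y,a,b)\in S\},\qquad L(g)=\log\frac{\max_{x\in G}|S(x)|}{|S(g)|}.
\]
With a single label and $(a,b)$ ranging over $A\times B$, this gives $|S(g)|=|AgB|$, and so includes \eqref{eq:loss}. Always $0\le L(g)\le\log|G|$. Hence finitely many groups may be ignored in proving \eqref{eq:main}.

\subsection{Groups of Lie type}\label{sec:facts}

Let $\G$ be a simple, simply connected algebraic group of rank $r$ over $\kk=\overline{\F}_p$. Let $F$ be a Steinberg endomorphism and $\Gamma=\G^F$. With finitely many exceptions, $\Gamma$ is quasisimple and the simple groups of Lie type are the groups $\Gamma/Z(\Gamma)$. On the cocharacter lattice of an $F$-stable maximal torus $\T$, the map $\chi\mapsto F\circ\chi$ equals $q\varphi$, where $\varphi$ is an isometry of finite order. Here $q$ is the usual field size, or its square root for the Suzuki and Ree groups. After discarding finitely many groups, $q\ge2$ and the following hold.

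\begin{enumerate}[(F1)]
\item (See \cite{MT}.) The $F$-stable maximal tori realize every element of the coset $W\varphi$ of the Weyl group, and $|\T^F|=|\det(q\varphi-1)|$. An element of $\T$ on which no root is trivial has centralizer $\T$. If $\chi$ is a coroot, then $F^i\chi=q_i\chi_i$, where $\chi_i$ is a coroot and $q_i$ is a power of $p$ with $q^i/2\le q_i\le2q^i$. Outside the Suzuki and Ree cases, $q_i=q^i$ and $\chi_i$ has the same length as $\chi$.

\item (Steinberg \cite{St63}, \cite{St68}; see also \cite{Hum}.) Every simple $\kk\Gamma$-module is the restriction of a simple $\G$-module whose highest weight $\omega$ satisfies $0\le\langle\omega,\alpha^\vee\rangle<2q$ for all simple roots $\alpha$. One of these, the Steinberg module $\mathrm{St}$, is projective.

\item (Gluck \cite{G93}, \cite{G95}.) If $\sigma\in\Gamma$ is noncentral and $\theta$ is a nontrivial irreducible complex character, then $|\theta(\sigma)|/\theta(1)\le\min(19/20,\,O(q^{-1/2}))$. Thus $|\theta(\sigma)|/\theta(1)\le q^{-c}$ for an absolute $c>0$.

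\item (Landazuri and Seitz \cite{LS}.) If $r\ge20$, every nontrivial irreducible complex character of $\Gamma$ has degree at least $q^r/4$.
\end{enumerate}

\subsection{The polynomial method}

The first lemma says that $|S(\cdot)|$ cannot be large at one point of a curve and small at many others. It follows the pattern of \cite{EOT}, except that we impose only those derivative conditions that actually occur along the curve.

Let $X$ be an affine variety over $\kk$ on which a finite group $G\subset X$ acts on both sides. Let $X_0\supset G$ be a finite subset stable under these actions. The two cases needed are $GL_n(\F_q)\subset M_n(\F_q)\subset M_n(\kk)$ and $\Gamma=X_0\subset\G$. For $z\in X_0$, let $\delta_z\in\kk[X]$ equal $1$ at $z$ and $0$ on the rest of $X_0$. Write $[u^j]$ for the coefficient of $u^j$ in a power series.

\begin{lemma}\label{lem:interp}
Let $\gamma:\kk^*\to X$ be a morphism, and let $\Lambda\subset\kk^*$ be a finite nonempty set with $\gamma(\Lambda\cup\{1\})\subset G$. Suppose that positive integers $D,m,J$ satisfy:
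\begin{enumerate}[(a)]
\item For all $z\in X_0$ and $a,b\in G$, the Laurent polynomial $\delta_z(a\gamma(\lambda)b)$ has exponents in $[-D,D]$. Moreover $m\ge1+2D/|\Lambda|$.
\item For each $z\in G$, the linear functionals
\[
f\mapsto[u^j]\,f\big(a\,\gamma(\lambda(1+u))\,b\big)\qquad(j<m,\ \lambda\in\Lambda,\ a,b\in G,\ a\gamma(\lambda)b=z)
\]
on $\kk[X]$ span a space $\mathcal J_z$ of dimension at most $J$.
\end{enumerate}
Then every system $S$ in $G$ satisfies
\[
|S(\gamma(1))|\le\frac{mJ}{|\Lambda|}\sum_{\lambda\in\Lambda}|S(\gamma(\lambda))| .
\]
\end{lemma}

\begin{proof}
Put $x=\gamma(1)$. For each $(y,z)\in S(x)$ take an unknown polynomial $c_{y,z}$ of degree less than $|\Lambda|$, and for each label $y$ set
\[
\Phi_y(\lambda,\cdot)=\sum_{z:\,(y,z)\in S(x)}c_{y,z}(\lambda)\,\delta_z .
\]
There are $|\Lambda||S(x)|$ unknown coefficients. For each $\lambda\in\Lambda$, each $(y,z)\in S(\gamma(\lambda))$ and each $i<m$, require that $\mathcal J_z$ annihilate the function $[u^i]\Phi_y(\lambda(1+u),\cdot)$. These are at most $mJ\sum_\lambda|S(\gamma(\lambda))|$ homogeneous linear conditions. If the lemma fails, they have a nonzero solution.

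Fix $(y,a,b)\in S$. The Laurent polynomial $\Phi_y(\lambda,a\gamma(\lambda)b)$ has exponents in $[-D,D+|\Lambda|-1]$. By our conditions it vanishes to order at least $m$ at every point of $\Lambda$. Since $m|\Lambda|\ge2D+|\Lambda|$, it is identically zero.

Divide all the $c_{y,z}$ by the highest power of $\lambda-1$ that divides them all. The identities just proved persist, and now some $c_{y,z}(1)$ is nonzero. But setting $\lambda=1$ in these identities gives $c_{y,axb}(1)=0$ for every $(y,a,b)\in S$. This is a contradiction.
\end{proof}

The second lemma is used to estimate $J$.

\begin{lemma}\label{lem:binom}
Let $R\ge1$ be an integer, $q\ge2$, $t\ge1$ and $1\le U=O(e^t)$. Then
\[
\log\prod_{i\ge0}\binom{R+\lfloor RUq^{-i}\rfloor}{R}=O\Big(R\Big(t+\frac{t^2}{\log q}\Big)\Big).
\]
\end{lemma}

\begin{proof}
The entropy bound for binomial coefficients gives $\log\binom{R+\lfloor Rv\rfloor}{R}\le R\psi(v)$, where $\psi(v)=\log(1+v)+v\log(1+1/v)$ is increasing. Take $v=Uq^{-i}$. At most $1+\log U/\log q$ indices have $v\ge1$, and for these $\psi(v)\le2+\log U$. For the others, $\log(1+w)\le\sqrt w$ gives $\psi(v)\le2\sqrt v$, so their total is at most $2/(1-2^{-1/2})$.
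\end{proof}

\section{The general linear group and Singer cycles}

\subsection{Introduction}

For $GL_n(\F_q)$ the argument can be written out with matrices, and needs nothing from Section \ref{sec:facts}.

\begin{theorem}\label{thm:gl}
For every system in $GL_n(\F_q)$ and every $t\ge1$,
\[
\P\Big\{L(g)>Cn\Big(t+\frac{t^2}{\log q}\Big)\Big\}\le e^{-t}.
\]
In particular $\E L(g)=O(n)$.
\end{theorem}

The first two examples below show that order $n$ cannot be improved. The third shows that the theorem does not follow by counting double cosets.

\begin{example}[Mallows measure]
Let $H=K=B$ be a Borel subgroup. If $g\in B\omega B$ and $\omega$ has $I(\omega)$ inversions, then $L(g)=\big(\binom n2-I(\omega)\big)\log q$. By the central limit theorem of \cite[Section 3.2]{DS}, for fixed $q$ this is concentrated around $n\log q/(q-1)$.
\end{example}

\begin{example}[Large fields]\label{ex:kakeya}
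This adapts the standard quadratic construction of Kakeya sets; see \cite{SS}. Let $n\ge3$ and write vectors as $(u_1,u_2,w)$ with $w\in\F_q^{n-2}$. Let $A$ consist of the maps
\[
(u_1,u_2,w)\mapsto\big(u_1,u_2,\ w+(d_i^2u_1+d_iu_2)_{i}\big),\qquad d\in\F_q^{n-2}.
\]
Let $B$ be the stabilizer of a nonzero vector $v$, so that $|AgB|=|B||Agv|$. If $gv$ has $u_1=0\ne u_2$, then $|Agv|=q^{n-2}$. If $u_1u_2\ne0$, each quadratic takes at most $2q/3$ values. So for every $q$,
\[
\P\{L(g)\ge(n-2)\log(3/2)\}\ge(1-1/q)^2 .
\]
The example works equally in $SL_n(\F_q)$. When $q$ is even, $A$ is a subgroup.
\end{example}

\begin{example}[Many small double cosets]\label{ex:many}
Let $n=2k$ with $k$ even, and let $K$ fix a $k$-dimensional subspace pointwise. Then $G/K$ is the set of $2k\times k$ matrices of rank $k$, written as pairs $(Y_1,Y_2)$ of square blocks. Let $H$ consist of the maps $(Y_1,Y_2)\mapsto(Y_1+ZY_2,Y_2)$ with $Z\in M_k(\F_q)$. There is a regular orbit, so $|G|/\max_x|HxK|\le q^{k^2}$. On the other hand, the number of pairs with $Y_2$ of rank $k/2$ has order $q^{7k^2/4}$, and their orbits have size $q^{k^2/2}$. Thus the number of double cosets is at least a constant times $q^{5k^2/4}$. By Theorem \ref{thm:gl}, most of $G$ is covered by only $q^{k^2}e^{O(k)}$ of them.
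\end{example}

\subsection{Proof of Theorem \ref{thm:gl}}

Put $Q=q^n-1$. We may assume $Q\ge2$. Let $x$ maximize $|S(x)|$, and let $E\subset GL_n(\F_q)$ be any set of probability greater than $e^{-t}$. It is enough to find $g\in E$ with $L(g)=O(n(t+t^2/\log q))$.

\medskip\noindent\textbf{The curve.}
Identify $\F_q^n$ with $\F_{q^n}$. Multiplication by $\lambda\in\F_{q^n}$ has matrix
\[
\nu(\lambda)=\sum_{i=0}^{n-1}\lambda^{q^i}P_i,
\]
where the $P_i\in M_n(\kk)$ are the rank one projections onto the common eigenlines. Use this formula to define $\nu$ on $\kk^*$. For $Z\in M_n(\F_q)$ put
\[
\gamma(\lambda)=x+(\nu(\lambda)-I)Z,
\]
so that $\gamma(1)=x$. If $Z$ is uniform and $\lambda\in\F_{q^n}\setminus\{0,1\}$, then $\gamma(\lambda)$ is uniform in $M_n(\F_q)$. More than a quarter of all matrices are invertible. So we can fix $Z$ for which $\Lambda=\{\lambda\in\F_{q^n}^*:\gamma(\lambda)\in E\}$ has size at least $Qe^{-t}/8$.

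\medskip\noindent\textbf{The degree.}
For a matrix $Y$ and $|j|<n$, let $Y^{(j)}$ be the square corner submatrix whose main diagonal consists of the entries $Y_{i,i+j}$. Define
\[
\delta_0(Y)=\prod_{|j|<n}\ \prod_{d\in\F_q^*}\det\big(I-d\,Y^{(j)}\big),\qquad\delta_z(Y)=\delta_0(Y-z).
\]
Then $\delta_0(0)=1$. If $0\ne Y\in M_n(\F_q)$, take the least $j$ for which some $Y_{i,i+j}$ is nonzero. The matrix $Y^{(j)}$ is triangular with a nonzero eigenvalue in $\F_q$, so $\delta_0(Y)=0$.

A determinant is affine along any direction of rank one. Hence each determinant in $\delta_z(a\gamma(\lambda)b)$ has degree at most $\sum_iq^i=Q/(q-1)$ in $\lambda$. There are $(2n-1)(q-1)$ determinants. So condition (a) of Lemma \ref{lem:interp} holds with $D=2nQ$ and $m=1+\lceil32ne^t\rceil$.

\medskip\noindent\textbf{The derivatives.}
Suppose $a\gamma(\lambda)b=z$. Since $(1+u)^{q^i}=1+u^{q^i}$,
\[
a\,\gamma(\lambda(1+u))\,b=z+\sum_{i=0}^{n-1}u^{q^i}v_iw_i^{T}
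\]
for some $v_i,w_i\in\kk^n$. Regard $f(z+\sum_iv_iw_i^T)$ as a polynomial in the coordinates of all the $v_i,w_i$. Each of its coefficients is a linear functional of $f$ that depends only on $z$ and the monomial. On the curve, a monomial of degree $2e_i$ in $(v_i,w_i)$ for each $i$ is multiplied by $u^{\sum e_iq^i}$. So only monomials with $e_i\le m/q^i$ for all $i$ contribute to $\mathcal J_z$. Condition (b) therefore holds with
\[
J=\prod_{i=0}^{n-1}\binom{2n+\lfloor2m/q^i\rfloor}{2n}.
\]
Lemma \ref{lem:binom}, with $R=2n$ and $U=m/n$, gives $\log(mJ)=O(n(t+t^2/\log q))$. By Lemma \ref{lem:interp}, some $\lambda\in\Lambda$ has $L(\gamma(\lambda))\le\log(mJ)$. \qed

\section{Groups of Lie type and random bases}

\subsection{Introduction}

Use the notation of Section \ref{sec:facts}. The main result of the paper is the following.

\begin{theorem}\label{thm:lie}
There is an absolute constant $C$ with this property. Let $G$ be a finite simple group of Lie type of rank $r$, or any quotient of $\Gamma=\G^F$ by a central subgroup. For every system in $G$ and every $t\ge1$,
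\[
\P\{L(g)>Crt\}\le e^{-t}.
\]
In particular \eqref{eq:main} holds for all nonempty subsets $H,K$ of $G$.
\end{theorem}

For subgroups, the theorem says that the induced distribution on double cosets is nearly flat on most of its mass.

\begin{corollary}\label{cor:entropy}
Let $H,K\le G$, let $\pi$ be the distribution of $HgK$, and let $\pi^*$ be its largest value. Then
\[
\log(1/\pi^*)\le-\sum\pi\log\pi\le\log(1/\pi^*)+2Cr .
\]
For $t\ge1$, at most $e^{Crt}/\pi^*$ double cosets cover all but a fraction $e^{-t}$ of $G$.
\end{corollary}

\begin{proof}
The entropy equals $\log(1/\pi^*)+\E L(g)$, and $\E L(g)\le2Cr$ by the theorem. At most $e^{Crt}/\pi^*$ double cosets have probability at least $e^{-Crt}\pi^*$.
\end{proof}

To prove the theorem we may take $G=\Gamma$. Indeed, if $G=\Gamma/Z$, replacing each $a$ and $b$ by all of their lifts multiplies every $|S(g)|$ by $|Z|$. In type $B_r$ with $r\ge20$ we may take $p$ odd, since for $p=2$ the finite group is symplectic. The next three sections supply the curve, the degree bound and the derivative count.

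\subsection{The curve}

Choose an $F$-stable maximal torus $\T$, a coroot $\chi$, and $d\ge1$ with $\varphi^d=1$. Then $q^d$ is a power of $p$. Put $Q=q^d-1$ and
\begin{equation}\label{eq:nu}
\nu=\sum_{i=0}^{d-1}F^i\chi,\qquad\text{that is,}\qquad\nu(\lambda)=\prod_{i=0}^{d-1}\chi_i(\lambda^{q_i}).
\end{equation}
Since $F\nu-\nu=Q\chi$, we have $\nu\ne0$, and $\nu(\lambda)\in\Gamma$ for all $\lambda\in\F_{q^d}^*$. By (F1),
\begin{equation}\label{eq:sumq}
\sum_{i<d}q_i\le\frac{2Q}{q-1}.
\end{equation}
Call $\sigma\in\Gamma$ \emph{$\ell$-mixing} if a product of $\ell$ independent uniform conjugates of $\sigma$ takes each value in $\Gamma$ with probability at least $1/(2|\Gamma|)$.

\begin{lemma}\label{lem:mix}
There is an absolute constant $\ell$ with this property. For all but finitely many $\Gamma$, one can choose $\T$, $d$ and the coroot $\chi$ of a long root so that $\nu(\lambda)$ is $\ell$-mixing for at least half of all $\lambda\in\F_{q^d}^*$.
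\end{lemma}

\begin{proof}
By Fourier inversion, $\sigma$ is $\ell$-mixing whenever
\begin{equation}\label{eq:fourier}
\sum_{\theta\ne1}\theta(1)^2\,\Big|\frac{\theta(\sigma)}{\theta(1)}\Big|^{\ell}\le\frac12,
\end{equation}
where the sum is over irreducible characters. The left side does not increase with $\ell$.

\smallskip\noindent\emph{Case $r<20$.} We may assume $q>7$. Any choice of $\T,d,\chi$ works. Take a root $\alpha$ with $\langle\alpha,\nu\rangle\ne0$. By \eqref{eq:sumq}, $|\langle\alpha,\nu\rangle|\le6Q/(q-1)<Q$. So $\alpha(\nu(\lambda))=1$ only on a proper subgroup of $\F_{q^d}^*$, and $\nu(\lambda)$ is noncentral for at least half of all $\lambda$. For a noncentral element, (F3) bounds the sum in \eqref{eq:fourier} by $|\Gamma|q^{-c\ell}$. As $|\Gamma|\le q^{O(1)}$, an absolute $\ell$ suffices.

\smallskip\noindent\emph{Case $r\ge20$.} The group is classical, and we write cocharacters in the standard coordinates $e_j$. By (F1) we can choose $\T$ so that
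\[
\varphi e_j=\epsilon e_{j+1}\quad(1\le j<n),\qquad\varphi e_n=\epsilon'e_1,
\]
with the parameters below, and with $\varphi e_r=-e_r$ in type $D_r$.
\[
\begin{array}{c|cccc}
\text{type}&A_r&{}^2A_r&B_r,\ C_r,\ {}^2D_r&D_r\\\hline
n&r+1&r+1&r&r-1\\
(\epsilon,\epsilon')&(1,1)&(-1,-1)&(1,-1)&(1,-1)\\
|\T^F|&\frac{q^n-1}{q-1}&\frac{q^n-(-1)^n}{q+1}&q^n+1&(q^n+1)(q+1)
\end{array}
\]
In every case $|\T^F|\le2q^r$. Take $d=2n$. Take $\chi=e_1$ in type $C_r$ and $\chi=e_1-e_2$ otherwise.

On the span of $e_1,\dots,e_n$, the map $\varphi^n$ is a sign $\kappa$. Hence
\[
\nu=(1+\kappa q^n)\sum_{i<n}q^i\varphi^i\chi .
\]
For uniform $\lambda\in\F_{q^{2n}}^*$, the element $\mu=\lambda^{1+\kappa q^n}$ is uniform in a cyclic group of order $q^n-\kappa$. Let $\eta_j$ be the coordinates of $\nu(\lambda)$. Then $\eta=\eta_2$ equals $\mu^q$ in type $C_r$ and $\mu^{\epsilon q-1}$ otherwise. So $\eta$ is uniform in a group of order at least $(q^n-1)/(q+1)$. Since $\nu(\lambda)$ is fixed by $F$, we have $\eta_{j+1}=\eta_j^{\epsilon q}$ for $j<n$, and $\eta_1=\eta_n^{\epsilon'q}$. In type $D_r$ the remaining coordinate is $1$.

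Up to inversion, every root takes one of the values $\eta_i\eta_j^{\pm1}$ ($i<j\le n$), $\eta_j$ or $\eta_j^2$ ($j\le n$) at $\nu(\lambda)$. If such a value is $1$, then $\eta^{q^a}=\eta^{\pm1}$ for some $1\le a<n$. Because $\eta^{q^n}=\eta^{\pm1}$, we may take $a\le n/2$. At most $4q^{n/2}$ elements $\eta$ satisfy one of these equations. So this event has probability at most $4q^{n/2}(q+1)/(q^n-1)<1/2$.

Outside this event, $\sigma=\nu(\lambda)$ has centralizer $\T^F$ in $\Gamma$, and so $\sum_\theta|\theta(\sigma)|^2\le2q^r$. By (F4), the sum in \eqref{eq:fourier} with $\ell=5$ is
\[
\sum_{\theta\ne1}\frac{|\theta(\sigma)|^5}{\theta(1)^3}\le(2q^r)^{5/2}\Big(\frac4{q^r}\Big)^3=2^{17/2}q^{-r/2}<\frac12 .\qedhere
\]
\end{proof}

Fix these choices. Our curves have the form
\begin{equation}\label{eq:gamma}
\gamma(\lambda)=x\prod_{h=1}^{\ell}g_h\,\nu(\lambda)\,g_h^{-1},\qquad x,g_1,\dots,g_\ell\in\Gamma .
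\end{equation}

\subsection{The degree}

The Steinberg module takes the place of the determinants in Section 3.

\begin{lemma}\label{lem:degree}
The functions $\delta_z\in\kk[\G]$, $z\in\Gamma$, can be chosen so that, for every curve \eqref{eq:gamma} and all $a,b\in\Gamma$, the exponents of $\delta_z(a\gamma(\lambda)b)$ have absolute value at most $96\ell rQ$.
\end{lemma}

\begin{proof}
Let $V_1,V_2,\dots$ be the $\G$-modules in (F2), and let $\rho$ be the representation of $\G$ on
\[
M=\bigoplus_j\mathrm{St}\otimes\mathrm{St}^*\otimes V_j .
\]
As a $\kk\Gamma$-module, $M$ is projective and maps onto every simple module. So every indecomposable projective module is a summand of $M$, and the algebra $\kk\Gamma$ acts faithfully. Thus the operators $\rho(g)$, $g\in\Gamma$, are linearly independent. We may therefore take each $\delta_z$ to be a linear combination of the matrix entries of $\rho$.

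Every coroot has height less than $4r$ in absolute value. By (F2), every weight of $V_j$ pairs with every coroot to at most $8qr$ in absolute value. For weights of $M$ the bound is $24qr$. By \eqref{eq:nu} and \eqref{eq:sumq}, the exponents in $\rho(\nu(\lambda))$ are at most $48qrQ/(q-1)\le96rQ$ in absolute value. The matrix $\rho(a\gamma(\lambda)b)$ is a product of $\ell$ copies of $\rho(\nu(\lambda))$ and of constant matrices.
\end{proof}

\subsection{The derivatives}

Let $\mathcal D_j$ be the span of the functionals $f\mapsto[u^e]f(\xi(1+u))$ on $\kk[\G]$, where $e\le j$ and $\xi$ runs over all $\G$-conjugates of the coroots $\chi_i$. Put $R=40r$.

\begin{lemma}\label{lem:one}
$\dim\mathcal D_j\le\binom{R+2j}{R}$.
\end{lemma}

\begin{proof}
The functionals vanish on the $(j+1)$st power of the maximal ideal at the identity. So $\dim\mathcal D_j\le\binom{\dim\G+j}{j}$. This suffices for $r<20$, where $\dim\G\le R$.

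For $r\ge20$, the group $\G$ is $SL(V)$, $Sp(V)$ or $Spin(V)$, with $N=\dim V\le2r+1$. It is a closed subvariety of an algebra $\mathcal A$. This is $\operatorname{End}(V)$ in the first two cases and the Clifford algebra in the third. Every regular function on $\G$ extends to a polynomial on $\mathcal A$, so it is enough to bound the span of our functionals on $\kk[\mathcal A]$.

Each $\xi$ is conjugate to the coroot of a long root, and so has the form
\[
\xi(\lambda)=\big(1+(\lambda-1)P\big)\big(1+(\lambda^{-1}-1)P'\big).
\]
For $SL(V)$ and $Sp(V)$, the elements $P$ and $P'$ are projections of rank one. For $Spin(V)$, they are the Clifford products $vw$ and $v'w'$ of two orthogonal hyperbolic pairs. In all cases $P$ and $P'$ are values of a fixed bilinear map $\kk^N\times\kk^N\to\mathcal A$.

Thus $f((1+P)(1+P'))$ is a polynomial in $4N$ coordinates, with coefficients that are linear functionals of $f$. At $\lambda=1+u$, both $\lambda-1$ and $\lambda^{-1}-1$ are divisible by $u$. So $[u^e]f(\xi(1+u))$ is a linear combination of the coefficients of the monomials of degree at most $2e$. Hence $\dim\mathcal D_j\le\binom{4N+2j}{4N}$, and $4N\le R$.
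\end{proof}

\begin{lemma}\label{lem:jets}
For a curve \eqref{eq:gamma}, condition (b) of Lemma \ref{lem:interp} holds with
\[
J=\prod_{i=0}^{d-1}\binom{R+\lfloor4m/q^i\rfloor}{R}^{\ell}.
\]
\end{lemma}

\begin{proof}
Suppose $a\gamma(\lambda)b=z$. Write $\nu(\lambda(1+u))=\nu(\lambda)\nu(1+u)$, and move all the constant factors to the left. As each $q_i$ is a power of $p$, this gives
\[
a\,\gamma(\lambda(1+u))\,b=z\prod_{h=1}^{\ell}\prod_{i=0}^{d-1}\xi_{h,i}(1+u^{q_i}),
\]
with $\xi_{h,i}$ conjugate to $\chi_i$. For $f\in\kk[\G]$, consider the regular function $\tilde f=f(z\prod_{h,i}Y_{h,i})$ on $\G^{\ell d}$. It lies in $\kk[\G]^{\otimes\ell d}$, and the linear map $f\mapsto\tilde f$ depends only on $z$. Terms of order less than $m$ in $u$ involve the $(h,i)$ factor only to order $m/q_i\le2m/q^i$. So every functional in $\mathcal J_z$ is obtained by applying to $\tilde f$ an element of $\bigotimes_{h,i}\mathcal D_{\lfloor2m/q^i\rfloor}$. Now use Lemma \ref{lem:one}.
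\end{proof}

\subsection{Proof of Theorem \ref{thm:lie}}

Let $x$ maximize $|S(x)|$, and let $E\subset\Gamma$ have probability greater than $e^{-t}$. Choose $g_1,\dots,g_\ell$ in \eqref{eq:gamma} independently and uniformly, and put $\Lambda=\{\lambda\in\F_{q^d}^*:\gamma(\lambda)\in E\}$. By Lemma \ref{lem:mix}, $\E|\Lambda|\ge Qe^{-t}/4$. Fix a curve with $|\Lambda|\ge Qe^{-t}/4$.

By Lemma \ref{lem:degree}, condition (a) of Lemma \ref{lem:interp} holds with $m=1+\lceil768\ell re^t\rceil$. By Lemmas \ref{lem:jets} and \ref{lem:binom}, condition (b) holds with $\log(mJ)=O(r(t+t^2/\log q))$. So $E$ contains an element whose loss is at most this large. Since $E$ was arbitrary, there is a constant $C_1$ with
\begin{equation}\label{eq:smallt}
\P\{L(g)>C_1rt\}\le e^{-t}\qquad\text{for }1\le t\le2\log q .
\end{equation}
This range always includes $t=1$.

It remains to treat $t>2\log q$. The group $\Gamma$ has a noncentral conjugacy class $\mathcal C$ of size $q^{O(r)}$. For $r<20$ any noncentral class will do. For $r\ge20$ take a class of long root elements, which differ from the identity by a map of rank at most two on the natural module. If $\sigma\in\mathcal C$, then $ag\sigma b=(agb)(b^{-1}\sigma b)$. Hence $|S(g\sigma)|\le|\mathcal C||S(g)|$, that is,
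\begin{equation}\label{eq:lip}
L(g\sigma)\ge L(g)-\log|\mathcal C| .
\end{equation}

Suppose that $E=\{L>Crt\}$ has probability $\beta>e^{-t}$. Let $j=\lceil t/(2c\log q)\rceil$, with $c$ as in (F3). Let $f$ be the convolution of the indicator of $E$ with $j$ copies of the uniform distribution on $\mathcal C$. Then $f$ has mean $\beta$. By (F3), its mean square is at most $\beta^2+q^{-2cj}\beta\le2\beta^2$. By the Cauchy--Schwarz inequality, its support $E\mathcal C^j$ has probability at least $1/2$. On this support, \eqref{eq:lip} gives
\[
L>Crt-j\log|\mathcal C|\ge(C-O(1))\,rt .
\]
For a large enough absolute $C$, this contradicts the case $t=1$ of \eqref{eq:smallt}. \qed

\subsection{Random bases}

A \emph{base} for a permutation group is a list of points whose pointwise stabilizer is trivial. The following result uses the labels in a system.

\begin{corollary}\label{cor:base}
Let a finite simple group $G$ of Lie type and rank $r$ act transitively on a set $\Omega$ with $|\Omega|>1$.
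\begin{enumerate}[(a)]
\item Let $s_b$ be the least order of the pointwise stabilizer of $b$ points. For $t\ge1$, the pointwise stabilizer of $b$ independent uniform points has order at most $e^{Crbt}s_b$ with probability at least $1-be^{-t}$.
\item Let $b$ be the least size of a base. Then $b+1$ independent uniform points form a base with probability $1-O(q^{-\varepsilon})$. Here $\varepsilon>0$ and the implied constant depend only on $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\Omega=G/H$. Start with a best $b$-tuple, and replace its entries by uniform points one at a time. At step $i$, condition on the other entries $\omega_j$, and use the system
\[
S=\big\{\big((a\omega_j)_{j\ne i},\,a,\,h\big):a\in G,\ h\in H\big\}.
\]
Then $|S(g)|$ is $|H|$ times the size of the orbit of the tuple with $i$th entry $gH$. By Theorem \ref{thm:lie}, with probability at least $1-e^{-t}$ this step shrinks the orbit by a factor of at most $e^{Crt}$. This proves (a).

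For (b), we may assume that $q$ is large in terms of $r$. Apply (F3) to the permutation character. A nonidentity element fixes a proportion of $\Omega$ that is within $q^{-c}$ of $1/|\Omega|$. Some element fixes no point, so $1/|\Omega|\le q^{-c}$, and all these proportions are at most $2q^{-c}$. A union bound over $G$ now shows that $b$ is bounded in terms of $r$. Take $t=c\log q/(2Crb)$ in (a). With probability at least $1-be^{-t}$, the first $b$ points have a stabilizer of order at most $q^{c/2}$. The chance that one of its nonidentity elements fixes the last point is then at most $2q^{-c/2}$.
\end{proof}

\begin{example}
Let $PSL_2(q)$, with $q$ odd and large, act on unordered pairs of points of the projective line. For nonzero $a\ne\pm b$, the only nonidentity element of $PGL_2(q)$ fixing both $\{0,\infty\}$ and $\{a,b\}$ is $z\mapsto ab/z$. It lies in $PSL_2(q)$ exactly when $-ab$ is a square. So the base size is $2$, but two random points form a base with probability tending to $1/2$. Compare the generic stabilizer of order two in \cite{BGS}.
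\end{example}

\section{Transitive subgroups of $S_n$}

\subsection{Introduction}

Theorem \ref{thm:lie} has no analog for arbitrary subgroups of $S_n$.

\begin{example}\label{ex:intrans}
Let $H=K=S_{n/2}$, fixing the other $n/2$ points. Some conjugate of $K$ meets $H$ trivially. For a random conjugate, the two supports share about $n/4$ points, and the intersection is the symmetric group on those points. So $L(g)$ is typically about $\frac14n\log n$.
\end{example}

For transitive subgroups the loss is linear in $n$. In contrast with Example \ref{ex:many}, even the number of double cosets is under control.

\begin{theorem}\label{thm:sn}
If $H$ and $K$ are transitive subgroups of $S_n$, then \eqref{eq:sn} holds. Consequently, for $t\ge0$,
\[
\P\big\{|HgK|<2^{-11n}e^{-t}\min(n!,|H||K|)\big\}\le e^{-t}.
\]
\end{theorem}

\begin{example}[Contingency tables]
A linear loss does occur. Let $n=m^2$ and $H=K=S_m\wr S_m$. The element $g$ determines an $m\times m$ table $(T_{ij})$ of intersection sizes of blocks, which has the Fisher--Yates distribution \cite[Section 5]{DS}. The group $H\cap gKg^{-1}$ contains $\prod_{i,j}S_{T_{ij}}$. Each $T_{ij}$ is asymptotically Poisson with mean $1$. For the table of all ones, the intersection has order only $(m!)^2=e^{o(n)}$. Hence $\E L(g)\ge(1-2/e-o(1))\,n\log2$.
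\end{example}

\subsection{Colorings and cycles}

Write $\operatorname{cyc}(h)$ for the number of cycles of a permutation $h$. For $H\le S_n$ and an integer $t\ge1$, the number of orbits of $H$ on colorings of the points with $t$ colors is
\[
o_H(t)=\frac1{|H|}\sum_{h\in H}t^{\operatorname{cyc}(h)} .
\]
Clearly $o_H(t)\ge\max(1,t^n/|H|)$. For transitive groups this is close to the truth.

We use two published results. The first is due to Praeger and Saxl \cite{PS}: a primitive group of degree $m$ that does not contain $A_m$ has order less than $4^m$. The second is Scott's lemma \cite{Scott}: a subdirect product of nonabelian finite simple groups is a direct product of full diagonal subgroups, one for each part of some partition of the factors.

\begin{lemma}\label{lem:color}
If $H\le S_n$ is transitive, then $o_H(t)\le16^n\max(1,t^n/|H|)$ for all integers $t\ge1$.
\end{lemma}

\begin{proof}
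We start with an observation. Suppose $H$ acts on a product of $k$ sets of size $u$ by bijections between the factors, and induces the group $\bar H\le S_k$ on the set of factors. An element $h$ fixes at most $u^{\operatorname{cyc}(\bar h)}$ points of the product. So $H$ has at most $o_{\bar H}(u)$ orbits on it.

Use induction on $n$, the case $n=1$ being clear. Take a system of minimal blocks of size $m\ge2$, with $m=n$ if $H$ is primitive. Let $N$ be the kernel of the action on the set of blocks. If $|N|\le4^n$, the observation and induction give
\[
o_H(t)\le o_{H/N}(t^m)\le16^{n/2}\max\Big(1,\frac{t^n|N|}{|H|}\Big)\le16^n\max\Big(1,\frac{t^n}{|H|}\Big).
\]

Now suppose $|N|>4^n$. The stabilizer of a block induces on it a primitive group of order greater than $4^m$. So $m\ge9$, and this group contains $A_m$. On every block, $N$ induces a nontrivial normal subgroup of that group, so it too contains $A_m$. Hence $M=[N,N]$ is a subdirect product of copies of $A_m$.

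By Scott's lemma, $M=M_1\times\dots\times M_k$ with each $M_i\cong A_m$. The supports $\Sigma_i$ of the $M_i$ are unions of blocks and partition the points. The group $H$ permutes them transitively. So each contains the same number $s$ of blocks, and $n=msk$. Since $\operatorname{Aut}(A_m)=S_m$, we can identify $\Sigma_i$ with $\{1,\dots,m\}\times\{1,\dots,s\}$ so that $M_i$ acts on the first coordinate. Its normalizer in $\operatorname{Sym}(\Sigma_i)$ is then $S_m\times S_s$.

It follows that $4^n<|N|\le(m!)^k\le m^{n/s}$. Thus $s<m$, and $s!\le2^{ms}$. So the kernel $N'$ of the action of $H$ on $\{\Sigma_1,\dots,\Sigma_k\}$ satisfies
\[
|N'|\le(m!\,s!)^k\le2^n(m!)^k .
\]
Put $T=t^s$, and let $u$ be the number of orbits of $M_i$ on colorings of $\Sigma_i$. The orbits of $S_m$ are multisets of size $m$ from $T$ symbols, so $u\le2\binom{T+m-1}{m}$.

If $T\le m$, then $u\le4^m$, and $o_H(t)\le u^k\le4^n$. If $T>m$, then $u\le4^mT^m/m!$, and so $u^k|N'|\le8^nt^n$. The set of $M$-orbits on colorings is a product of $k$ sets of size $u$. Apply the observation to the action of $H$ on this set, and use induction:
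\[
o_H(t)\le o_{H/N'}(u)\le16^k\max\Big(1,\frac{u^k|N'|}{|H|}\Big)\le16^k\,8^n\max\Big(1,\frac{t^n}{|H|}\Big).
\]
Since $k\le n/9$, we have $16^k\le2^n$.
\end{proof}

\begin{corollary}\label{cor:cycles}
A transitive group $H\le S_n$ has at most $32^n|H|^{1-j/n}$ elements with exactly $j$ cycles.
\end{corollary}

\begin{proof}
Take $t=\lceil|H|^{1/n}\rceil$, so that $|H|\le t^n\le2^n|H|$. Lemma \ref{lem:color} gives $\sum_ht^{\operatorname{cyc}(h)}\le32^n|H|$. Each element with $j$ cycles contributes at least $|H|^{j/n}$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sn}]
No double coset is larger than $\min(n!,|H||K|)$, which gives the lower bound in \eqref{eq:sn}. Suppose a permutation has $a_i$ cycles of length $i$, and $j$ cycles in all. Since $i\le2^{i-1}$, its centralizer has order
\[
\prod_ii^{a_i}a_i!\le2^{n-j}j!\le2^{n-j}(n!)^{j/n}.
\]
In the second formula of \eqref{eq:formulas}, a pair $(h,k)$ contributes this order if $h$ and $k$ are conjugate, and contributes zero otherwise. By Corollary \ref{cor:cycles},
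\[
|H\backslash S_n/K|\le32^{2n}\sum_{j=1}^n2^{n-j}\Big(\frac{n!}{|H||K|}\Big)^{j/n}\le2^{11n}\max\Big(1,\frac{n!}{|H||K|}\Big).
\]
Finally, the double cosets of size less than $v$ have total probability at most $v\,|H\backslash S_n/K|/n!$. This gives the last assertion.
\end{proof}

\begin{remark}
If $H,K\le A_n$ and $g$ is uniform in $A_n$, the probability bound holds with $2e^{-t}$ in place of $e^{-t}$. A Young subgroup with equal parts has index at most $n$ in a transitive group. So \eqref{eq:sn} also holds for two such subgroups, with an extra factor $n^2$ on the right.
\end{remark}

\subsection{Further questions}

The results above give the order of the loss, but not its constant or its distribution.

\begin{enumerate}
\item What is the largest possible value of $\E L(g)/n$ for subgroups of $GL_n(\F_q)$ as $n\to\infty$? The Borel subgroup over $\F_2$ gives $\log2$. So does Example \ref{ex:kakeya}, in the limit of large even $q$.

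\item Are there subgroups with a loss of order $r$ when the characteristic is large compared with $r$? In odd characteristic, Example \ref{ex:kakeya} uses a set that is not a subgroup.

\item For fixed $q$, can the tail $e^{-t}$ in Theorem \ref{thm:lie} be replaced by $e^{-t^2}$?

\item Which intransitive subgroups of $S_n$ have loss $O(n)$? An answer should separate Example \ref{ex:intrans} from the Young subgroups with equal parts.
\end{enumerate}

\end{document}
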